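\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{contents}[theorem]{Contents}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\g}{\mathfrak g}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\Tr}{\mathcal T}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On the Hecke algebra of Drinfeld modular curves at the characteristic}
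\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G18 (primary), 11F52, 14H60 (secondary)}

\begin{abstract}
Let $q$ be a power of an odd prime $p$ and let $\p\triangleleft\F_q[T]$ be any prime ideal of odd degree. We show that the Hecke algebra of the Drinfeld modular curve $X_0(\p)$ has at least $|\p|^{\log 2/\log p-o(1)}$ maximal ideals whose residue field contains $\F_q[T]/\p$. The reason is a symmetry which appears only modulo $p$: a certain space of cusp forms carries one Atkin--Lehner involution for each geometric root of the level. In characteristic three we also obtain a lower bound of the same size for the $p$-rank of the reductions of $X_0(\p)$.
\end{abstract}

\maketitle

\section{Introduction}

\begin{notation}
Let $p$ be an odd prime, $q=p^f$, $A=\F_q[T]$ and $F=\F_q(T)$, and let $k$ be an algebraic closure of $\F_p$. For a non-zero prime $\q\triangleleft A$ put $\F_\q=A/\q$ and $|\q|=q^{\deg\q}$. Fix a prime $\p$ of odd degree $d\geq3$. The Hecke algebra $\TT(\p)$ is the ring generated by the endomorphisms $T_\q$, $\q\neq\p$, of the Jacobian of the Drinfeld modular curve $X_0(\p)$. It is a free $\Z$-module whose rank is the genus $g=(q^d-q)/(q^2-1)$. By an \emph{eigensystem modulo $p$} we mean a ring homomorphism $\TT(\p)\to k$.

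P\'al \cite{Pal} proved that $p$ does not divide the index of the Eisenstein ideal, in other words that $T_\q\mapsto1$ is not an eigensystem modulo $p$. B\"ockle \cite{Bo} attached a Hecke character to every eigensystem. Neither result says how many eigensystems there are, and a priori almost all newforms of level $\p$ could be congruent to each other. We show that the number of eigensystems grows like a power of the level. Put
$$B(d)=\begin{cases}2^{d-1},&\text{if $p\geq5$,}\\[2pt] \binom{d}{(d+1)/2},&\text{if $p=3$.}\end{cases}$$
\end{notation}

\begin{theorem}\label{main}
The following holds:
\begin{enumerate}
\item[(i)] there are at least $B(d)^f$ eigensystems modulo $p$,
\item[(ii)] the ring $\TT(\p)$ has at least $B(d)^f/(2fd)-2^{fd/2}$ maximal ideals whose residue field contains a copy of $\F_\p$.
\end{enumerate}
\end{theorem}

For fixed $q$ both bounds are $|\p|^{\log2/\log p-o(1)}$. When $p=d=3$ the first one equals the genus. Translated into statements about modular forms, the theorem and its proof give the following

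\begin{corollary}\label{cor}
The following holds:
\begin{enumerate}
\item[(i)] the space $M^2_{2,1}(\Gamma_0(\p))$ of double-cuspidal Drinfeld modular forms of weight two and type one contains $B(d)^f$ Hecke eigenforms with pairwise different systems of eigenvalues,
\item[(ii)] at least $B(d)^f-2fd\,2^{fd/2}$ newforms of level $\p$, that is homomorphisms $\TT(\p)\to\overline{\mathbb Q}$, have a Hecke field of degree at least $\log_p|\p|$.
\end{enumerate}
\end{corollary}

In characteristic three our eigensystems are explicit, and we can decide where they are ordinary.

\begin{theorem}\label{three}
Assume that $p=3$ and let $\q$ be a prime of degree $e\leq(d+1)/2$. Then the $p$-rank of the reduction of $X_0(\p)$ at $\q$ is at least
$$B(d)^f\Big(1-\frac{2e}{d+1}\Big)^f.$$
\end{theorem}

We know of no earlier bound which is a power of the level for the number of eigensystems modulo a fixed odd prime at an arbitrary prime level, either over $F$ or over $\mathbb Q$. The growth of Hecke fields with the level $N$ has been studied over $\mathbb Q$ since Serre \cite{Se}. For an arbitrary prime level the published lower bounds for the largest degree are of size $\log\log N$ (see \cite{BPR}, and also \cite{SZ}). Billerey and Menares \cite{BM} obtain one form of degree $\gg\log N$ for a positive proportion of primes, using Eisenstein congruences. Our results have two limitations. We expect the true exponent in Theorem \ref{main} to be larger than the one we prove, and our construction uses in an essential way that $p$ and $d$ are odd.

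The proof runs as follows. Automorphic forms are functions on the rational points of a moduli stack of parabolic bundles. A section of the $(p-1)$-st power of a line bundle on this stack gives such a function, with values in $k$. We take the line bundle to be a square root of the anticanonical bundle. On its sections $T_\q$ factors into commuting operators $Q(x)$, one for each geometric point $x$ of $\q$, and $Q(x)$ is a polynomial in $x$. At a root $b$ of $\p$ the operator $Q(b)$ is a multiple of an involution, although $b$ is not a place of $F$. We construct sections with many different signs under these involutions, and then we show that the Hecke eigenvalues determine the signs.

The action of Hecke correspondences on half-densities goes back to Beilinson and Drinfeld \cite{BD}. It is the basis of the analytic Langlands correspondence of Etingof, Frenkel and Kazhdan \cite{EFK1}, and in \cite{EFK2} the same involutions appear in the asymptotics of Hecke operators at the marked points. Our second chapter is a version of these ideas in characteristic $p$, with the Cartier operator in place of integration. The comparison with sums over rational points is the argument of Chevalley and Warning, a simple case of Fulton's trace formula \cite{Fu}. The formula of the last chapter resembles Hoshi's description \cite{Ho} of Hasse invariants of indigenous bundles in characteristic three, which we do not use.

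\begin{contents}
The operators $Q(x)$ are constructed in the second chapter. In the third chapter we exhibit eigenvectors of the involutions. In the fourth chapter we turn sections into harmonic cochains and compare the two kinds of Hecke operators. The fifth chapter contains the proofs of Theorem \ref{main} and Corollary \ref{cor}, and the sixth contains the proof of Theorem \ref{three}.
\end{contents}

\section{Hecke operators at geometric points}

\begin{definition}
Let $S$ be the divisor $\p+\infty$ on $\PP^1_{\F_q}$. Its degree $n=d+1$ is even. A \emph{parabolic bundle} over an $\F_q$-scheme $Y$ is a pair $E'\subset E$ of vector bundles of rank two on $\PP^1_Y$ such that $E/E'$ is an invertible sheaf on $S_Y$. Let $\M^e$ be the stack of parabolic bundles with $\deg E=e$. It is smooth and geometrically connected, because the stack of vector bundles of rank two and degree $e$ is, and the choice of $E'$ is geometrically the choice of a point of $(\PP^1)^n$.

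Write $\lambda(G)=\det R\Gamma(\PP^1,G)$ for the determinant of cohomology. Define a line bundle $\Delta$ on $\M^e$ by $\det E=\Delta\boxtimes\OO(e)$, and put
$$\LL=\lambda(E(-1))^{-1}\otimes\lambda(E'(-1))^{-1}\otimes\Delta^{e-n/2},\qquad \Theta^e=H^0(\M^e,\LL^{p-1}),\qquad\Theta=\Theta^0 .$$
These objects are defined over $\F_q$. In this chapter and the next we extend scalars along an embedding $\F_q\to k$ whenever we speak of geometric points, without changing the notation.

For $b\in S(k)$ let $N_b$ be the fibre of $E/E'$ at $b$. Then
\begin{equation}\label{L}
\LL\cong\lambda(E(-1))^{-2}\otimes\bigotimes_{b\in S(k)}N_b\otimes\Delta^{e-n/2}.
\end{equation}
In particular $\LL$ has degree one on each projective line obtained by fixing $E$ and varying $E'$ at one point of $S(k)$.
\end{definition}

\begin{lemma}\label{open}
Restriction to the parabolic bundles with $E=\OO^2$ embeds $\Theta\otimes k$ into the space of forms of multidegree $(p-1,\dots,p-1)$ on $(\PP^1)^n$. Every regular function on $\M^0$ is constant.
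\end{lemma}

\begin{proof}
The locus where $E$ is trivial is a non-empty open substack of $\M^0$, hence it is dense. It is geometrically $[(\PP^1)^n/GL_2]$, and $\LL$ pulls back to $\OO(1,\dots,1)$ by \eqref{L}.
\end{proof}

\begin{definition}\label{hecke}
For $b\in S(k)$ let $W_b:\M^e\to\M^{e-1}$ send $(E,E')$ to the pair which equals $(E',E(-S))$ near $b$ and $(E,E')$ away from $b$. The maps $W_b$ commute, and $W_b^2$ is the twist by $\OO(-b)$. Hence they are isomorphisms. The map $W_\infty$ is defined over $\F_q$.

Let $\HH\to\M^e\times\PP^1$ be the stack whose fibre over $((E,E'),x)$ classifies pairs of rank one quotients $E_x\to N$ and $E'_x\to N'$ such that the composite
\begin{equation}\label{conic}
\ker(E'_x\to N')\longrightarrow E_x\longrightarrow N
\end{equation}
is zero. The map $E'_x\to E_x$ has rank two if $x\notin S$ and rank one if $x\in S$. So $\HH$ is a flat family of curves of bidegree $(1,1)$ in $\PP(E_x)\times\PP(E'_x)$. The fibre is $\PP(E_x)$ when $x\notin S$, and it is a pair of lines when $x\in S$.

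Put $\widetilde E=\ker(E\to N)$ and $\widetilde E'=\ker(E'\to N')$. Then $\widetilde E'\subset\widetilde E$, and the determinant of this inclusion has divisor $S$. As $S$ is reduced, the inclusion has rank one along $S$, so $(\widetilde E,\widetilde E')$ is a parabolic bundle. This defines a morphism $t:\HH\to\M^{e-1}$. At the node of the fibre over $b\in S(k)$ the lines $N$ and $N'$ are the cokernel and the image of $E'_b\to E_b$. Therefore the restriction of $t$ to this node is $W_b$.
\end{definition}

\begin{lemma}\label{pullback}
Let $\omega$ be the relative dualizing sheaf of $\HH$ over $\M^e\times\PP^1$, and let $\OO(1)$ be pulled back from the factor $\PP^1$. Then
$$t^*\LL\cong\LL\otimes\omega^{-1}\otimes\OO(n/2-1).$$
Moreover $W_b^*\LL\cong\LL$ for every $b\in S(k)$, and for $b=\infty$ this holds over $\F_q$.
\end{lemma}

\begin{proof}
The dualizing sheaf of $\PP(E_x)$ is $\det E_x\otimes N^{-2}$, and similarly for $E'_x$. The equation \eqref{conic} is a section of $N\otimes N'\otimes(\det E'_x)^{-1}$. By adjunction
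$$\omega^{-1}=N\otimes N'\otimes(\det E_x)^{-1}=N\otimes N'\otimes\Delta^{-1}\otimes\OO(-e).$$
The exact sequence defining $\widetilde E$ gives $\lambda(\widetilde E(-1))^{-1}=\lambda(E(-1))^{-1}\otimes N\otimes\OO(-1)$, and the same holds for $E'$ and $N'$. The diagonal of $\PP^1\times\PP^1$ has bidegree $(1,1)$, so $t^*\Delta=\Delta\otimes\OO(-1)$. Hence
$$t^*\LL=\LL\otimes N\otimes N'\otimes\Delta^{-1}\otimes\OO\big(-2-(e-1-n/2)\big),$$
which is the first claim. At the node over $b$ we have $N\otimes N'=\det E_b$, so $\omega$ is trivial there. This gives the second claim.
\end{proof}

\begin{definition}\label{trace}
Let $V$ be a free module with basis $u_1,\dots,u_r$ over an $\F_p$-algebra. The ideal $(u_1^p,\dots,u_r^p)$ of $\Sym V$ does not depend on the basis. In degree $r(p-1)$ the quotient by this ideal is free of rank one, so $GL(V)$ acts on it through $\det^{p-1}$. Therefore taking the coefficient of $(u_1\cdots u_r)^{p-1}$ defines a canonical map
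$$\kappa:\Sym^{r(p-1)}V\longrightarrow(\det V)^{p-1}.$$

Locally on $\M^e\times\PP^1$ choose bases $u_0,u_1$ of $E_x$ and $v_0,v_1$ of $E'_x$. Let $\beta(u,v)$ be the bilinear form \eqref{conic}. As $H^1(\PP^1\times\PP^1,\OO(p-2,p-2))=0$, a section of $\omega^{1-p}$ is represented by a form $\Phi(u,v)$ of bidegree $(p-1,p-1)$, unique modulo $\beta$. Put
$$\tr(\Phi)=\kappa(\beta^{p-1}\Phi).$$
This is independent of the representative, since $\kappa$ kills the multiples of $\beta^p$. It is also independent of the bases, since $\beta^{p-1}\Phi$ is a form with values in $(\det E_x\otimes\det E'_x)^{1-p}$. Thus $\tr$ maps the direct image of $\omega^{1-p}$ to the structure sheaf of $\M^e\times\PP^1$.

If $x\notin S$ we may take $\beta=u_0v_1-u_1v_0$. Then $\beta^{p-1}=\sum_j(u_0v_1)^j(u_1v_0)^{p-1-j}$, and so
\begin{equation}\label{smooth}
\tr(\Phi)=\kappa(\Phi(u,u)).
\end{equation}
If $x\in S$ we may take $\beta=u_0v_0$. Then $\tr(\Phi)$ is the coefficient of $(u_1v_1)^{p-1}$ in $\Phi$, which is the value of $\Phi$ at the node.
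\end{definition}

\begin{definition}
Put
$$m=(p-1)(n/2-1)=(p-1)(d-1)/2.$$
By Lemma \ref{pullback} the rule $\phi\mapsto\tr(t^*\phi)$ defines a linear map $\Theta^{-1}\to\Theta^0\otimes H^0(\PP^1,\OO(m))$. We regard it as a polynomial $Q_0(T)$ of degree at most $m$ with coefficients in $\operatorname{Hom}(\Theta^{-1},\Theta^0)$. Its value at $b\in S(k)$ is the pull-back by $W_b$, followed by an isomorphism $W_b^*\LL^{p-1}\cong\LL^{p-1}$. In particular its value $Q_0(\infty)$ at infinity, which is the coefficient of $T^m$, is bijective. We set
$$Q(T)=Q_0(T)\circ Q_0(\infty)^{-1}\in\End_{\F_q}(\Theta)[T].$$
This is a monic polynomial of degree $m$.

Let $X\subset\PP^1(k)$ be a finite set disjoint from $S$. Let $\HH_X\to\M^0$ be the bundle with fibres $\prod_{x\in X}\PP(E_x)$, and let $\omega_X$ be its relative dualizing sheaf. Let $t_X:\HH_X\to\M^0$ be the morphism which modifies the parabolic bundle at every $x\in X$ as in Definition \ref{hecke} and then applies $W_\infty^{-|X|}$.
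\end{definition}

\begin{proposition}\label{Q}
The following holds:
\begin{enumerate}
\item[(i)] there is an isomorphism $t_X^*\LL\cong\LL\otimes\omega_X^{-1}$, unique up to a scalar, and the product $\prod_{x\in X}Q(x)$, taken in any order, is a non-zero multiple of the operator $\phi\mapsto\kappa(t_X^*\phi)$,
\item[(ii)] the operators $Q(x)$, $x\in k$, commute,
\item[(iii)] if $b$ is a root of $\p$, then $Q(b)$ is the pull-back by $W_\infty^{-1}W_b$ followed by an isomorphism of line bundles, and $Q(b)^2$ is a non-zero scalar.
\end{enumerate}
\end{proposition}

\begin{proof}
Modifications at different points commute with each other and with $W_\infty$. So $\HH_X$ is the composite of the correspondences $\HH_{\{x\}}$ in any order. Applying Lemma \ref{pullback} repeatedly gives an isomorphism as in (i). By \eqref{smooth} the product of the $Q(x)$ is $\kappa\circ t_X^*$ for a suitable choice of this isomorphism. Any two choices differ by a scalar, because the regular functions on $\HH_X$ are constant by Lemma \ref{open}. This proves (i).

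For (ii) we may assume $\Theta\neq0$. By (i) we have $Q(x)Q(y)=c(x,y)Q(y)Q(x)$ with $c(x,y)\in k^*$ for all distinct $x,y\notin S$. As $Q$ is monic, both operators are invertible on a dense open subset of the $(x,y)$-plane. Taking determinants shows that $c(x,y)^{\dim\Theta}=1$ there. So $c$ takes finitely many values on this subset, and for one of them the identity $Q(x)Q(y)=c\,Q(y)Q(x)$ holds on the whole plane. The coefficient of $x^my^m$ shows that $c=1$.

The first half of (iii) is clear from the definition of $Q$. The square of $W_\infty^{-1}W_b$ is the twist by $\OO(\infty-b)\cong\OO$, so it is isomorphic to the identity of $\M^0$. Hence $Q(b)^2$ is induced by an automorphism of $\LL^{p-1}$, and this is a scalar.
\end{proof}

\section{Eigenvectors of the involutions}

\begin{definition}
For a parabolic bundle $(E,E')$ let $\g$ be the sheaf of endomorphisms of $E$ which have trace zero and preserve $E'$. It is a vector bundle of rank three and degree $-n$. For $b\in S(k)$ let $\alpha_b:\g\to\OO_b$ be the surjection giving the scalar by which an endomorphism acts on $N_b$. Put
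$$\mathcal K=\lambda(\g(n/2-1))^{-1},$$
and fix a trivialization of $\OO(n/2-1)$ along $S$.

Let $J\subset S(k)$ be a subset with $n/2$ elements, and let $\g_J$ be the intersection of the kernels of the $\alpha_b$, $b\in J$. The bundle $\g_J(n/2-1)$ has degree $-3$, so its Euler characteristic is zero. Its cohomology is therefore computed locally by a square matrix. The determinant of this matrix is a canonical section of $\lambda(\g_J(n/2-1))^{-1}$, which is non-zero exactly where the cohomology vanishes. The maps $\alpha_b$, $b\in J$, taken in a fixed order, identify this line bundle with $\mathcal K$. We obtain a section $s_J$ of $\mathcal K$ on every $\M^e$.
\end{definition}

\begin{lemma}\label{sJ}
The following holds:
\begin{enumerate}
\item[(i)] the section $s_J$ is not zero on $\M^0$,
\item[(ii)] for every $b\in S(k)$ there is an isomorphism $W_b^*\mathcal K\cong\mathcal K$, independent of $J$, under which $W_b^*s_J=-s_J$ if $b\in J$ and $W_b^*s_J=s_J$ otherwise,
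\item[(iii)] we have $\mathcal K\cong\LL^2$ on $\M^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split $S(k)$ into two halves $S_1$ and $S_2$, and take $E=\OO\oplus\OO$ and $E'=\OO(-S_1)\oplus\OO(-S_2)$. Then $\g=\OO\oplus\OO(-S_1)\oplus\OO(-S_2)$, where the first summand consists of the diagonal matrices. Up to sign $\alpha_b$ is the evaluation of the first summand at $b$. So $\g_J(n/2-1)\cong\OO(-1)^3$, which has no cohomology. This proves (i).

An endomorphism preserving $E$ also preserves $E(-S)$, and conversely. So $(E,E')$ and $W_b(E,E')$ have the same sheaf $\g$, which gives the isomorphism in (ii). Under $W_b$ the line $N_b$ is replaced by the kernel of $E_b\to N_b$. As the trace is zero, $\alpha_b$ is replaced by $-\alpha_b$. The other maps $\alpha_{b'}$ do not change. Thus $\g_J$ and its canonical section are preserved, while the identification with $\mathcal K$ changes sign exactly when $b\in J$.

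For (iii) let $V_0=R\Gamma(E)$ and $V_1=R\Gamma(E(-1))$. On $\M^0$ these are perfect complexes of rank two and zero, and $\det V_0=\det V_1\otimes\Delta$. The resolution of the diagonal of $\PP^1\times\PP^1$ gives an exact triangle $V_1\boxtimes\OO(-1)\to V_0\boxtimes\OO\to E$. Tensor it with $E^\vee=E\otimes\Delta^{-1}$ and take cohomology. We get
$$\lambda(\mathcal End\,E)=\det(V_0\otimes V_0\otimes\Delta^{-1})\otimes\det(V_1\otimes V_1\otimes\Delta^{-1})^{-1}=\lambda(E(-1))^4.$$
The left hand side does not change if we twist $\mathcal End\,E$ by $\OO(n/2-1)$, as $\det\mathcal End\,E$ is trivial. Nor does it change if we remove the summand of scalars. The quotient of the sheaf of trace zero endomorphisms by $\g$ is supported on $S$, with fibre $N_b^2\otimes\Delta^{-1}$ at $b$. Hence
$$\mathcal K\cong\lambda(E(-1))^{-4}\otimes\bigotimes_bN_b^2\otimes\Delta^{-n},$$
and this is $\LL^2$ by \eqref{L}.
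\end{proof}

\begin{proposition}\label{signs}
Consider the polynomials $H\in k[T]$ for which there is a non-zero $\phi\in\Theta\otimes k$ with $Q(x)\phi=H(x)\phi$ for all $x\in k$. They are monic of degree $m$, and the vector of values of $H$ at the roots of $\p$ assumes at least $B(d)$ different values.
\end{proposition}

\begin{proof}
Let $h=(p-1)/2$. By Lemma \ref{sJ} every product $s_{J_1}\cdots s_{J_h}$ is an element of $\Theta\otimes k$. It is not zero, because $\M^0$ is smooth and connected. Let $I$ be the symmetric difference of $J_1,\dots,J_h$, and let $\epsilon_I(b)$ be $-1$ for $b\in I$ and $1$ otherwise. Isomorphisms between line bundles on $\M^0$ are unique up to scalars. So by Proposition \ref{Q}(iii) and Lemma \ref{sJ}(ii), for every root $b$ of $\p$ there is a $\gamma_b\in k^*$, independent of the sets $J_i$, such that
\begin{equation}\label{eigen}
Q(b)\,s_{J_1}\cdots s_{J_h}=\gamma_b\,\epsilon_I(b)\,\epsilon_I(\infty)\,s_{J_1}\cdots s_{J_h}.
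\end{equation}
These eigenvalues determine $I$ up to passing to the complement.

If $p=3$ then $I$ is an arbitrary set with $n/2$ elements, and we get $\frac12\binom n{n/2}=B(d)$ systems of eigenvalues. Assume $p\geq5$. Every subset of $S(k)$ of even size is the symmetric difference of two sets with $n/2$ elements: take for the first one the union of half of the subset and half of its complement. Varying $J_1$ and $J_2$ we get $2^{n-1}$ sets $I$, hence $2^{n-2}=B(d)$ systems of eigenvalues.

By Proposition \ref{Q}(ii) each common eigenspace of the operators $Q(b)$ contains a common eigenvector of all coefficients of $Q$. The corresponding $H$ is monic of degree $m$ because $Q$ is.
\end{proof}

\section{Harmonic cochains}

\begin{notation}
Let $\Tr$ be the Bruhat--Tits tree of $PGL_2(F_\infty)$ and let $\Gamma=\Gamma_0(\p)$. As in \cite{Pal}, let $H(\Tr,R)^\Gamma$ be the module of $\Gamma$-invariant harmonic cochains with values in $R$, and let $H_!(\Tr,R)^\Gamma$ be its cuspidal submodule. Recall that a harmonic cochain is a function on oriented edges which changes sign when an edge is reversed, and whose sum over the edges leaving any vertex is zero. The algebra $\TT(\p)$ acts faithfully on $H_!(\Tr,\Z)^\Gamma$, which has rank $g$ (see \cite[Remarks 5.7]{Pal} and \cite{GR}).

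We use Weil's dictionary between bundles and double cosets. The restriction of a parabolic bundle over $\F_q$ to $\operatorname{Spec}A$ is unique up to isomorphism, and its automorphism group is $\Gamma$. Its completion at infinity is a pair of adjacent lattices, and such a pair up to homothety is an oriented edge of $\Tr$. So the oriented edges of $\Gamma\backslash\Tr$ are the isomorphism classes of parabolic bundles over $\F_q$ up to twisting by $\OO(1)$. Each class has a unique representative of degree $0$ or $-1$. Reversal of edges is $W_\infty$. The edges leaving a vertex are obtained by varying $E'$ at infinity. The operator $T_\q$ is the sum over the $|\q|+1$ modifications along the quotients $E\to\F_\q$.
\end{notation}

\begin{definition}
For each of the $f$ embeddings $\iota:\F_q\to k$ put $\Theta_\iota=\Theta\otimes_{\F_q,\iota}k$, and let
$$\boldsymbol\Theta=\bigotimes_\iota\Theta_\iota .$$
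From now on a \emph{point} is a ring homomorphism $x:A\to k$, that is an embedding $\iota$ together with an element $x(T)\in k$. We write $x|\q$ if the kernel of $x$ is $\q$. There are $f\deg\q$ such points, and they are permuted cyclically by $x\mapsto x^p$. Let $Q(x)$ act on $\boldsymbol\Theta$ through the factor $\Theta_\iota$ with $\iota=x|_{\F_q}$. All these operators commute.

Let $\xi\in\M^0(\F_q)$, and let $l$ be a generator of the $\F_q$-line $\LL_\xi$. For $\phi=\otimes\phi_\iota$ put
$$\phi(\xi)=\prod_\iota\frac{\phi_\iota(\xi)}{l^{p-1}}\in k,$$
and extend this linearly to $\boldsymbol\Theta$. Replacing $l$ by $al$ divides the product by $N_{\F_q/\F_p}(a)^{p-1}=1$. So $\phi(\xi)$ depends only on the isomorphism class of $\xi$. Let $c(\phi)$ be the $\Gamma$-invariant function on the edges of $\Tr$ which equals $\phi(\xi)$ for $\xi\in\M^0(\F_q)$ and $-\phi(W_\infty^{-1}\xi)$ for $\xi\in\M^{-1}(\F_q)$.
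\end{definition}

\begin{lemma}\label{CW}
Let $U$ be an $\F_p$-vector space of dimension $r$, and let $\Phi$ be a form on $U\otimes k$. The sum $\sum_{u\in U}\Phi(u)$ is zero if $\deg\Phi<r(p-1)$. If $\deg\Phi=r(p-1)$ then it equals $(-1)^r\kappa(\Phi)$, where $\kappa$ is computed in an $\F_p$-basis.
\end{lemma}

\begin{proof}
The sum $\sum_{a\in\F_p}a^j$ is $-1$ if $j$ is a positive multiple of $p-1$, and it is zero otherwise.
\end{proof}

\begin{proposition}\label{cochain}
The map $\phi\mapsto c(\phi)$ is an injection of $\boldsymbol\Theta$ into $H(\Tr,k)^\Gamma$. For every prime $\q\neq\p$ there is an $a_\q\in k^*$ such that
$$T_\q\,c(\phi)=a_\q\,c\Big(\prod_{x|\q}Q(x)\,\phi\Big)\qquad\text{for all $\phi\in\boldsymbol\Theta$.}$$
\end{proposition}

\begin{proof}
By construction $c(\phi)$ changes sign under reversal. Fix a vertex, and consider the projective line obtained by varying $E'$ at infinity. The bundle $\LL$ has degree one on this line. By Lemma \ref{pullback} so does its pull-back by $W_\infty^{-1}$. So in both degrees $0$ and $-1$ the values of $c(\phi)$ on the edges leaving the vertex are the values, at the non-zero vectors, of a form $\Phi$ of degree $f(p-1)$ on $\F_q^2\otimes_{\F_p}k$. Each edge is counted $q-1$ times. By Lemma \ref{CW} their sum is zero, so $c(\phi)$ is harmonic.

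Next restrict to the bundles with $E=\OO^2$, and use affine coordinates for $E'$. By Lemma \ref{open} a non-zero $\phi$ becomes a non-zero polynomial in variables $y_b$, $b|\p$, and $z_\iota$, of degree at most $p-1$ in each variable. The rational points are given by $y_b=b(y)$ and $z_\iota=\iota(z)$, with $y\in\F_\p$ and $z\in\F_q$. Fix one $b$ and one $\iota$. By the uniqueness of expansions in base $p$, the monomials become the pairwise different monomials $b(y)^i\iota(z)^j$ with $0\leq i<|\p|$ and $0\leq j<q$. These are linearly independent functions on $\F_\p\times\F_q$. Hence $c$ is injective.

Now let $X$ be the set of roots of $\q$. Then $\HH_X$ and $t_X$ are defined over $\F_q$. The isomorphism of Proposition \ref{Q}(i) can also be chosen over $\F_q$, since it spans a one-dimensional space of homomorphisms which is defined over $\F_q$. Let $\xi=(E,E')\in\M^0(\F_q)$, and let $Z$ be the set of rational points of the fibre of $\HH_X$ over $\xi$. Since $W_\infty$ changes the sign of $c(\phi)$, we have
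$$(T_\q\,c(\phi))(\xi)=(-1)^{\deg\q}\sum_{\zeta\in Z}\phi(t_X\zeta).$$
Choose a generator of $\LL_\xi$ and an $\F_\q$-basis of $E\otimes\F_\q$. Let $U=\F_\q^2$ be the dual of $E\otimes\F_\q$, so that $Z=(U-\{0\})/\F_\q^*$ and $U\otimes_{\F_p}k=\bigoplus_{x|\q}k^2$. The restriction of $t_X^*\phi$ to the fibre over $\xi$ is then a form $\Phi$ on $U\otimes_{\F_p}k$, of degree $2(p-1)$ on each summand. A non-zero $u\in U$ gives a rational generator of $\LL\otimes\omega_X^{-1}$ at the point $\zeta=[u]$, so $\Phi(u)=\phi(t_X\zeta)$. As $|\q|-1=-1$ in $k$, we get
$$\sum_{\zeta\in Z}\phi(t_X\zeta)=-\sum_{u\in U}\Phi(u).$$
The degree of $\Phi$ is $(p-1)\dim_{\F_p}U$. By Lemma \ref{CW} the right hand side is a multiple of $\kappa(\Phi)$, computed in the standard basis of $\bigoplus k^2$. Up to sign the factor is a power of the determinant of a change of basis, so it is non-zero and depends only on $\q$. By Proposition \ref{Q}(i), applied for each $\iota$, the number $\kappa(\Phi)$ is a fixed non-zero multiple of the value of $\prod_{x|\q}Q(x)\phi$ at $\xi$.

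This proves the formula on the edges of degree $0$. Both sides change sign under reversal, so it holds on all edges.
\end{proof}

\begin{lemma}\label{cusp}
If $c\in H(\Tr,k)^\Gamma$ is killed by some $T_\q$, then $c$ lies in $H_!(\Tr,\Z)^\Gamma\otimes k$.
\end{lemma}

\begin{proof}
By \cite[Theorem 3.12, Corollary 3.13 and Lemma 3.8]{Pal} the module $H(\Tr,\Z)^\Gamma$ is free of rank $g+1$, and $T_\q$ acts by $1+|\q|$ on its quotient by $H_!(\Tr,\Z)^\Gamma$. This quotient is clearly torsion-free. An integral cochain whose values are divisible by $p$ is $p$ times an integral cochain. Hence $H(\Tr,\Z)^\Gamma\otimes k$ injects into $H(\Tr,k)^\Gamma$.

On the other hand Teitelbaum's residue isomorphism identifies $H(\Tr,\mathbb C_\infty)^\Gamma$ with the space of cusp forms of weight two and type one (\cite[Theorem 16]{Te}, see also \cite[6.5]{GR}). These are the differentials on $X_0(\p)$ with at most simple poles at its two cusps \cite[2.10]{GR}, so this space has dimension $g+1$. Therefore the injection above is bijective. The claim follows, because $T_\q$ acts as the identity on the quotient of $H(\Tr,k)^\Gamma$ by $H_!(\Tr,\Z)^\Gamma\otimes k$.
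\end{proof}

\section{Counting maximal ideals}

\begin{definition}
We regard an element $H=(H_\iota)$ of $A\otimes_{\F_p}k=\prod_\iota k[T]$ as a function on points. Let $\mathcal P$ be the set of those $H$ for which there is a non-zero $\phi\in\boldsymbol\Theta$ with $Q(x)\phi=H(x)\phi$ for every point $x$. Each component of such an $H$ is monic of degree $m$. By Proposition \ref{Q}(iii),
\begin{equation}\label{square}
\text{for $b|\p$ the value $H(b)^2$ is non-zero and independent of $H\in\mathcal P$.}
\end{equation}
Let $\Sigma$ be the set of the vectors $v_H=(H(b))_{b|\p}$ for $H\in\mathcal P$. Taking tensor products of the eigenvectors in Proposition \ref{signs} we get
\begin{equation}\label{count}
|\Sigma|\geq B(d)^f .
\end{equation}

Let $H\in\mathcal P$ with eigenvector $\phi$. By Proposition \ref{cochain} the cochain $c(\phi)$ is a non-zero eigenvector of every $T_\q$, with eigenvalue
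\begin{equation}\label{chi}
\chi_H(T_\q)=a_\q\prod_{x|\q}H(x).
\end{equation}
As $m>0$, the function $H$ vanishes at some point, and by \eqref{square} this point does not lie over $\p$. So one of these eigenvalues is zero. By Lemma \ref{cusp} the rule \eqref{chi} defines an eigensystem $\chi_H:\TT(\p)\to k$.
\end{definition}

The products in \eqref{chi} do not determine an arbitrary polynomial. They do determine the elements of $\mathcal P$, because the degree $m$ is just small enough compared with the number of conditions in \eqref{square}.

\begin{proposition}\label{inj}
The map $H\mapsto\chi_H$ is injective on $\mathcal P$.
\end{proposition}

\begin{proof}
Let $\sigma$ be the $k$-linear endomorphism of $F\otimes_{\F_p}k=\prod_\iota k(T)$ which raises the first factor to the $p$-th power. Thus $(\sigma\psi)(x)=\psi(x^p)$, and $(\sigma\psi)_\iota(T)=\psi_{\iota^p}(T^p)$. Assume that $\chi_H=\chi_{H'}$, and put $R=H'/H$. Then $\prod_{x|\q}R(x)=1$ for almost all $\q$.

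We first show that $R=\sigma\psi/\psi$ for some invertible $\psi\in F\otimes k$. Choose a finite field $\F\subset k$ such that $R\in(F\otimes\F)^*$, and let $G$ be the Weil restriction of $\mathbb G_m$ from $\F$ to $\F_p$. Then $R$ is a morphism to $G$ from a dense open subscheme of $\operatorname{Spec}A$. Pull back the Lang isogeny $\psi\mapsto\sigma\psi/\psi$ along $R$. We get an \'etale $\F^*$-torsor. The equation $\sigma\psi=R\psi$ implies $\sigma^r\psi=R\cdot\sigma R\cdots\sigma^{r-1}R\cdot\psi$, so the Frobenius element of this torsor at $\q$ is $\prod_{x|\q}R(x)=1$. By the Chebotarev density theorem the torsor is trivial, and any section of it is the required $\psi$.

Comparing the degrees of rational functions in $\sigma\psi=R\psi$ gives
$$p\deg\psi_{\iota^p}\leq m+\deg\psi_\iota\qquad\text{for all $\iota$.}$$
Apply this to a component of maximal degree. We get $\deg\psi_\iota\leq m/(p-1)=(d-1)/2$ for all $\iota$.

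By \eqref{square} we have $R(b)^2=1$ for every $b|\p$. Hence $p\ord_{b^p}\psi=\ord_b\psi$. As $b\mapsto b^p$ permutes the points over $\p$ cyclically, all these orders are zero. Then $\psi(b^p)^2=\psi(b)^2$, so $\psi^2$ has the same value at all points over $\p$. Each $\psi_\iota^2$ is therefore a rational function of degree at most $d-1$ which takes one value at $d$ different points. So it is constant. It follows that each $R_\iota$ is constant, and $H=H'$ since their components are monic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Claim (i) follows from \eqref{count} and Proposition \ref{inj}.

For (ii) let $\tau$ be the semilinear automorphism of $\boldsymbol\Theta$ induced by the maps $\Theta_\iota\to\Theta_{\iota^p}$, $\theta\otimes a\mapsto\theta\otimes a^p$. Then $c(\tau\phi)=c(\phi)^p$. Also $\tau Q(x)=Q(x^p)\tau$, because $Q$ is defined over $\F_q$. So $\tau$ acts on $\mathcal P$ and on $\Sigma$ by the rule $(\tau H)(x^p)=H(x)^p$, and $\chi_{\tau H}=\chi_H^p$. By Proposition \ref{inj} different orbits in $\mathcal P$ give different maximal ideals $\ker\chi_H$. Moreover the degree over $\F_p$ of the residue field of $\ker\chi_H$ is the length of the orbit of $H$, which is a multiple of the length of the orbit of $v_H$.

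Put $D=fd=[\F_\p:\F_p]$ and let $v\in\Sigma$. The vector $\tau^Dv$ has coordinates $v(b)^{p^D}$, and these equal $\pm v(b)$ by \eqref{square}. Hence $\tau^{2D}v=v$, so the length $r$ of the orbit of $v$ divides $2D$.

Suppose that $D$ does not divide $r$. The relation $v(b^{p^r})=v(b)^{p^r}$ shows that $v$ is determined by $r$ and by $\gcd(r,D)\leq D/2$ of its coordinates. By \eqref{square} each coordinate has two possible values. So there are at most $2D\,2^{D/2}$ such vectors. Therefore at least
\begin{equation}\label{long}
B(d)^f-2D\,2^{D/2}
\end{equation}
elements of $\Sigma$ have an orbit whose length is divisible by $D$. They form at least $B(d)^f/(2D)-2^{D/2}$ orbits. Each of these orbits gives a different maximal ideal whose residue field contains a field with $p^D$ elements.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The $\TT(\p)$-module $H_!(\Tr,\Z)^\Gamma$ is faithful and finitely generated, so every eigensystem modulo $p$ has an eigenvector in $H_!(\Tr,\Z)^\Gamma\otimes\mathbb C_\infty$. This space injects into $H(\Tr,\mathbb C_\infty)^\Gamma$. By \cite[Theorem 4.4]{Pal} its image is isomorphic to $M^2_{2,1}(\Gamma_0(\p))$ as a Hecke module. This gives (i).

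Fix a surjection from the ring $\overline\Z$ of algebraic integers onto $k$. As $\TT(\p)$ is finite and free over $\Z$, every eigensystem modulo $p$ lifts to a homomorphism $\TT(\p)\to\overline\Z$. The degree of the Hecke field of the lift is at least the degree over $\F_p$ of the image of the eigensystem. So (ii) follows from \eqref{long}.
\end{proof}

\section{Characteristic three}

In this chapter $p=3$. Then $m=d-1$, so a component $H_\iota$ of an element of $\mathcal P$ is determined by its values at the $d$ roots of $\p$. Let $\pi_\iota\in k[T]$ be the image under $\iota$ of the monic generator of $\p$.

\begin{proposition}\label{explicit}
For every $\iota$ choose a set $J_\iota$ of $(d+1)/2$ roots of $\pi_\iota$, and put
$$H_\iota(T)=\pi_\iota(T)\Big(\sum_{b\in J_\iota}\frac1{T-b}-\sum_{b\notin J_\iota}\frac1{T-b}\Big),$$
where $b$ runs through the roots of $\pi_\iota$. Then $H=(H_\iota)$ lies in $\mathcal P$.
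\end{proposition}

\begin{proof}
Fix $\iota$ and drop it from the notation. By \eqref{eigen}, for every set $J$ of $(d+1)/2$ roots there is a polynomial $H_J$ as in Proposition \ref{signs} with $H_J(b)=\gamma_b\epsilon_J(b)$. Put $\delta_b=\gamma_b/\pi'(b)$. Lagrange interpolation gives
$$H_J=\pi\sum_b\frac{\delta_b\,\epsilon_J(b)}{T-b}.$$
As $H_J$ is monic of degree $d-1$, we have $\sum_b\delta_b\epsilon_J(b)=1$ for every $J$. Exchanging an element of $J$ with a root outside $J$ shows that $\delta_b$ does not depend on $b$. Since $\sum_b\epsilon_J(b)=-1$, we get $\delta_b=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Note that $\q\neq\p$, since $e<d$. Let $x|\q$ be a point with $x|_{\F_q}=\iota$, and put $w=(d+1)/2$. The polynomial $H_\iota$ of Proposition \ref{explicit} vanishes at $x$ exactly when $\sum_{b\in J_\iota}(x(T)-b)^{-1}$ is half of the sum over all roots. The $d$ elements $(x(T)-b)^{-1}$ are pairwise different. So a set of $w-1$ roots lies in at most one $J_\iota$ with this property. The number of such $J_\iota$ is therefore at most
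$$\frac1w\binom d{w-1}=\frac{2B(d)}{d+1}.$$
For each $\iota$ there are $e$ points $x$ to consider. Hence at least $B(d)^f(1-2e/(d+1))^f$ of the elements of $\mathcal P$ in Proposition \ref{explicit} vanish at no point over $\q$. By \eqref{chi} and Proposition \ref{inj} they give different eigensystems with $\chi_H(T_\q)\neq0$. So $T_\q$ has at least that many non-zero eigenvalues on $H_!(\Tr,\Z)^\Gamma\otimes k$, counted with multiplicity.

By the Eichler--Shimura relation (see \cite{Dr} and \cite{GR}) the characteristic polynomial of Frobenius for the reduction of $X_0(\p)$ at $\q$ is the determinant of $Y^2-T_\q Y+|\q|$ on $H_!(\Tr,\Z)^\Gamma$. Modulo $p$ it equals $Y^g\det(Y-T_\q)$. The $p$-rank is the number of non-zero roots of this polynomial, and the theorem follows.
\end{proof}

\end{document}
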